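# Optimal Convergence Rates for Black-Box Replenishment in Online Resource Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Liu and Udwani showed that online allocation algorithms for fixed inventories can be adapted to exogenous replenishment, with a loss that vanishes as the smallest initial inventory $c$ grows. We determine how fast the loss can vanish. Suppose each action uses at most $d$ resources, and let $L=\log(ed)$. For adversarial arrivals, we preserve the limiting competitive ratio up to a factor $1-O(\sqrt{L/c})$ whenever requests can be replicated. For stochastic arrivals with independent replenishments of size at most $M$, we obtain the ratio $1-O(\sqrt{ML/c})$, where the previous loss was a cube root. Both rates are optimal, and both allow reusable resources and random fractional consumption. For deterministic consumption, we reduce the adversarial loss to $O(\sqrt{d\log(2cd)}/c)$. In particular, Adwords with arbitrary replenishment admits the ratio $1-1/e-O(\sqrt{\log c}/c)$.

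**Keywords:** Online resource allocation, Exogenous replenishment, Online rounding, Competitive ratio

## 1 Introduction

In online resource allocation, limited inventory is committed to requests that arrive one at a time. Most guarantees for such problems, including the ratio $1-1/e$ for Adwords [16], assume that the inventory is large and entirely present at the start. Recent work allows further inventory to arrive through an exogenous process, and shows that the classical ratios survive in the limit of large initial inventory [9, 12]. The error terms in these results decay slowly, which leads to the following question.

*How much of the limiting competitive ratio can be kept under exogenous replenishment when the initial inventory is finite?*

### 1.1 Previous Work

Feng, Niazadeh and Saberi [9] introduced batching, in which new inventory is withheld until enough has accumulated to act as a separate resource. They obtained the limiting ratio $1-1/e$ for assortment problems. Balancing the batch size against the initial inventory $c$ leaves an error of order $c^{-1/2}$.

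The closest work to ours is by Kang, Liu and Udwani [12], who turned batching into a general reduction. Let $\alpha(b)$ be a ratio attainable without replenishment when all inventories are at least $b$. For adversarial arrivals, their main theorem gives
$$\alpha(\sqrt c)\Big(1-O\big(\sqrt{\log(cd)/c}\big)\Big).$$
For stochastic arrivals and replenishments bounded by $M$, they obtain $\alpha(\gamma c)(1-O(\gamma))$ with $\gamma=(3M\log(cd)/c)^{1/3}$. They also show that a loss of $\Omega(M/c)$ is unavoidable for $M\le c$. Chen et al. [5] later studied additive regret when orders and replenishments are i.i.d., and proved tight bounds of order $\sqrt T$, up to logarithms, over a horizon $T$.

Our work also relates to the online rounding of linear programs. Independent rounding loses order $\sqrt{\log c/c}$; see [8] for reusable resources and [6] for Adwords. Alaei's magician [2] loses only $O(1/\sqrt c)$ for one non-reusable resource, and Amil, Makhdoumi and Wei [3] apply such prophet inequalities to requests for several resources. Aminian, Niazadeh and Nuti [4] recently obtained the loss $O(\sqrt{\log(ed)/c})$ for capacitated hypergraph matching, with applications to reusable products. This rate is therefore already known for unit consumption and fixed capacities, when the fractional solution is given in advance. We need it without any of these three restrictions.

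### 1.2 Our Contributions

Write $\alpha^*=\lim_{b\to\infty}\alpha(b)$ and $L=\log(ed)$. Table 1 compares our guarantees with those of [12]. The first and last rows need no assumption beyond theirs. The middle rows assume that the problem family is closed under repeating requests, as the standard families are.

| Setting | Ratio in [12] | Our ratio | Unavoidable loss |
|---|---|---|---|
| Adversarial | $\alpha(\sqrt c)\big(1-O(\sqrt{\log(cd)/c})\big)$ | $\alpha(\sqrt c)\big(1-O(\sqrt{L/c})\big)$ | |
| Adversarial, repeatable requests | as above | $\alpha^*\big(1-O(\sqrt{L/c})\big)$ | $\Omega(\sqrt{L/c})$ |
| The same, deterministic consumption | as above | $\alpha^*\big(1-O(\sqrt{d\log(2cd)}/c)\big)$ | $\Omega(1/c)$ |
| Stochastic | $\alpha(\gamma c)(1-O(\gamma))$ | $1-O(\sqrt{ML/c})$ | $\Omega(\min\{1,\sqrt{ML/c}\})$ |

**Table 1.** Competitive ratios under exogenous replenishment.

*Overview of the analysis technique.* We first run the given algorithm on a magnified copy of the instance, where batches can be large and yet negligible relative to the inventory. Averaging its decisions gives a fractional solution online. Passing from large inventories to fractional algorithms in this way is a standard device (see, for example, [7, Appendix B.2]). It makes the cost of batching as small as we wish, so only the cost of rounding remains.

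Our main technical contribution is the rounding procedure. Each resource vetoes requests with a probability that measures how irregular its past load has been. A chaining argument, modeled on the lemma of Garsia, Rodemich and Rumsey [10], shows that an overload is almost always preceded by enough vetoes to cancel it.

For deterministic consumption, we instead combine bit-by-bit rounding [14] with the online vector balancing theorem of Kulkarni, Reis and Rothvoss [13]. The additional step is to control the rounding error conditionally on the selected action, however unlikely that action is.

### 1.3 Outline

Section 2 presents the model and the results. Section 3 describes the algorithms, and Section 4 analyzes them and proves the matching impossibility results. Section 5 treats deterministic consumption, and Section 6 lists open problems. The Appendix proves the rounding lemma.

## 2 A General Model with Exogenous Replenishment

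We use the model of [12], except that consumption need not have a two-point distribution. Logarithms are natural, and all constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

**Resources and Requests.** Resource $i\in[n]$ starts with inventory $c_i$, and $c_{\min}=\min_i c_i\ge1$. Requests $j=1,\dots,m$ arrive in order. Under stochastic arrivals, request $j$ independently has type $z$ with probability $p_{jz}$, and all distributions are known in advance. Under adversarial arrivals, the sequence is fixed in advance but unknown, and the data of a request are revealed when it arrives. Each request then has a single type, which we omit from the notation.

**Actions and Consumption.** One action from a finite set is chosen for each request. If action $k$ is chosen for request $j$ of type $z$, it occupies a random amount $A_{ijkz}(l)$ of resource $i$ at time $l\ge j$. For known constants $b_{ijkz}$,
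$$1\ge b_{ijkz}\ge A_{ijkz}(j)\ge A_{ijkz}(j+1)\ge\dots\ge0 .$$
The action *uses* $i$ if $b_{ijkz}>0$, and it uses at most $d$ resources. It is *implementable* if every resource $i$ has at least $b_{ijkz}$ free units. A trivial action $k_0$ uses nothing. The current consumption of earlier requests is observed before each decision.

**Exogenous Replenishment.** Before the decision at time $j$, resource $i$ receives $\zeta_i(j)\ge0$ units. Let $S_{it}=c_i+\sum_{j\le t}\zeta_i(j)$. Under adversarial arrivals, the $\zeta_i(j)$ are arbitrary constants revealed online, and we set $M=1$ regardless of their size. Under stochastic arrivals, they are independent random variables in $[0,M]$, where $M\ge1$, and they are independent of the requests.

**Rewards and Objective.** An action earns a random reward $R_{ojkz}\ge0$ for each of finitely many objectives $o$. The value of a policy is the minimum over $o$ of its expected total reward. The *outcome* of an action consists of its rewards and its consumption over time. Given the type and the action, the outcome is independent of the replenishment, the other types and the earlier history.

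**Offline Benchmark.** OPT knows all types and replenishments in advance, but not the outcomes. The competitive ratio on a family $\mathcal H$ is $\inf_{H\in\mathcal H}\mathrm{ALG}(H)/\mathrm{OPT}(H)$.

Let $a$ and $r$ denote the expectations of $A$ and $R$. A *plan* is a vector $x\ge0$ satisfying
$$\sum_kx_{jkz}\le p_{jz}\quad\forall j,z,\qquad\quad\sum_{j\le l}\sum_{k,z}a_{ijkz}(l)\,x_{jkz}\le\mathbb E S_{il}\quad\forall i,l.\tag{1}$$
Its value is $\min_o\sum_{j,k,z}r_{ojkz}x_{jkz}$, and $\mathrm{LP}(H)$ is the largest value of a plan.

### 2.1 Replicated Instances and Examples

For an adversarial instance $H$ and an integer $N\ge1$, let $B=\sqrt{Nc_{\min}}$. We construct an instance $H^N$ in two steps.

1. **Replication.** Multiply all initial inventories and replenishments by $N$. Replace request $j$ by a block of $N$ replicas with independent outcomes. The replenishment of time $j$ arrives at the start of block $j$. Throughout block $l$, a replica of $j$ occupies its own sample of $A_{ijk}(l)$.
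2. **Batching** [9, 12]. The initial inventory of resource $i$ is its first *copy*. Hold back its replenishment, and whenever the amount held is at least $B$, release all of it as a new copy. Duplicate each action once for every choice of one copy of each resource it uses. A duplicate has the original rewards once its copies have been released, and zero reward before.

All copies are regarded as present from the start. Thus $H^N$ has no replenishment, and each of its inventories is at least $B$.

Let $\mathcal H_0$ consist of the instances of $\mathcal H$ without replenishment. We call $\mathcal H$ *$N$-closed* if $H^N\in\mathcal H_0$ for every $H\in\mathcal H$, and *closed* if this holds for every $N$. The instance $H^1$ is the batched instance of [12], so their closure hypothesis is what provides 1-closedness. The following families are closed.

- **Adwords and $b$-matching.** Replicas are repeated queries, and a new copy is an advertiser with no bids on earlier queries. Here $d=1$ and $\alpha^*=1-1/e$ [16].
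- **Matching of reusable resources.** With positive usage durations and simultaneous arrivals allowed, the replicas of a request share its arrival time. Again $d=1$ and $\alpha^*=1-1/e$ [11].
- **Network revenue management.** Each replica offers the same menu of bundles, with one version of each bundle for every choice of copies.

### 2.2 Main Results

Let $\mathcal H(c)$ and $\mathcal H_0(c)$ be the subfamilies with $c_{\min}\ge c$. Suppose that for each $b$ some algorithm ALG has ratio $\alpha(b)$ on $\mathcal H_0(b)$. We may take $\alpha$ to be nondecreasing, with limit $\alpha^*$.

We keep two conventions from [12]. ALG never selects a nontrivial action with zero reward, and its decisions are unaffected by resources whose actions have so far had zero reward. Hence ALG never uses an unreleased copy, and it can be simulated on $H^N$ while $H$ is being revealed.

**Theorem 2.1.** *Let $\mathcal H$ be an $N$-closed family with adversarial arrivals and replenishment. There is an online algorithm whose competitive ratio on $\mathcal H(c)$ is at least*
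$$\alpha(\sqrt{Nc})\Big(1-O\big(\sqrt{L/c}\big)\Big).$$
*If $\mathcal H$ is closed, the ratio $\alpha^*\big(1-O(\sqrt{L/c})\big)$ is attainable.*

The case $N=1$ removes $\log c$ from Theorem 2.1 of [12]. Larger $N$ can give a polynomial gain. For example, if $\alpha(b)=\alpha^*-\Theta(b^{-1/2})$ and $d$ is bounded, the loss falls from order $c^{-1/4}$ to order $c^{-1/2}$.

**Theorem 2.2.** *Under stochastic arrivals and replenishment, there is an online algorithm with competitive ratio at least $1-602\sqrt{ML/c}$ on all instances with $c_{\min}\ge c$.*

Neither rate can be improved.

**Theorem 2.3.** *There are absolute constants $\eta,K_0>0$ with the following properties.*

*(a) For every $d$, there is a closed adversarial family with $\alpha^*=1$ such that, for every even $c\ge K_0L$, no online algorithm has ratio above $1-\eta\sqrt{L/c}$ on $\mathcal H(c)$.*

*(b) For all integers $d,M\ge1$ and $c\ge32$, there is a stochastic instance with $c_{\min}=c$ and a deterministic request sequence on which no online algorithm has ratio above $1-\eta\min\{1,\sqrt{ML/c}\}$.*

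In the stochastic model, the worst-case loss therefore vanishes if and only if $M\log(ed)=o(c)$. Part (a) relies on random consumption, and without it a much faster rate is possible.

**Theorem 2.4.** *Let $\mathcal H$ be a closed adversarial family with deterministic consumption, in which each resource is either non-reusable or has its own fixed usage duration. There is an online algorithm whose competitive ratio on $\mathcal H(c)$ is at least*
$$\alpha^*\Big(1-O\big(\sqrt{d\log(2cd)}\,/\,c\big)\Big).$$
*For one such family, with $d=1$ and $\alpha^*=1$, no online algorithm has ratio above $1-1/(4c)$ for any integer $c\ge1$.*

Under arbitrary replenishment, we thus obtain the ratio $1-1/e-O(\sqrt{\log c}/c)$ for Adwords, for $b$-matching and for matching with fixed usage durations. With random usage durations, we obtain $1-1/e-O(1/\sqrt c)$.

## 3 Black-Box Extensions by Replication and Rounding

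### 3.1 Rounding a Plan with Vetoes

Let $x$ be a deterministic plan whose entries for request $j$ are available by time $j$. Set
$$\kappa=c_{\min}/M,\qquad\epsilon=600\sqrt{L/\kappa}.$$
We assume $\epsilon<1$, since our guarantees are otherwise vacuous.

We propose actions independently according to $(1-\epsilon)x$. This slack is too small for the usual Chernoff argument: when $d=1$, the proposals can overload a resource with constant probability. However, the overload is typically only $O(\sqrt\kappa)$ in units of $M$. The aim is to shed it gradually, so that no single request is likely to be refused.

Each resource keeps a ledger of all proposals, whether implemented or not. For a proposal that is not implemented, the ledger records a simulated outcome. Fix a resource $i$ and omit its index. For $t>j$, let $Y_j(t)$ be the recorded consumption of proposal $j$ at time $t$, divided by $M$. For $t\le j$, let $Y_j(t)=0$. For $t\ge0$, define
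$$\mu_t(j)=\mathbb EY_j(t),\qquad\Lambda_t=\sum_j\mu_t(j),\qquad\bar S_t=S_{it}/M,\qquad C_t=\mathbb E\bar S_t .$$
The sequence $C_t$ is nondecreasing and at least $\kappa$, and (1) gives $\Lambda_t\le(1-\epsilon)C_t$. The centered net load is
$$D_t=\Big(\sum_jY_j(t)-\Lambda_t\Big)-(\bar S_t-C_t),\qquad D_0=0 .$$
We measure its fluctuations using the pseudometric
$$\rho(r,s)=\sum_j|\mu_s(j)-\mu_r(j)|+|C_s-C_r| .$$
For $r\le s$, put
$$\sigma(r,s)=\sqrt{\rho(r,s)/L+4},\qquad W_{rs}=\exp\Big(\frac{D_s-D_r}{\sigma(r,s)}\Big).$$
The *veto rate* at time $s$ is
$$g_s=\frac{e^{-3L}}{\sqrt\kappa}\Big(W_{0s}+\frac1{C_s}\sum_{1\le r<s}\mu_s(r)\,W_{rs}\Big).\tag{2}$$
Every quantity in (2) is known before the proposal at time $s$ is drawn.

> **Algorithm 1: ROUND$(x)$.** When request $j$ arrives with type $z$:
> 1. Each resource independently issues a veto with probability $\min\{1,g_j\}$, computed from its own ledger.
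> 2. Independently, propose action $k$ with probability $(1-\epsilon)x_{jkz}/p_{jz}$. With the remaining probability, propose $k_0$.
> 3. If the proposal is implementable and no resource it uses has issued a veto, implement it and record its outcome as it unfolds.
> 4. Otherwise implement $k_0$, and record an independent sample of the proposal's outcome.

### 3.2 The Extension under Adversarial Arrivals

> **Algorithm 2: ALG-R with parameter $N$.** When request $j$ arrives:
> 1. Append block $j$ to $H^N$, releasing any copies that are due.
> 2. For each action $k$, let $\hat x_{jk}$ be the fraction of block $j$ on which a simulated run of ALG selects a duplicate of $k$. Compute $x_{jk}=\mathbb E\hat x_{jk}$.
> 3. Serve request $j$ using ROUND$(x)$.

The expectation is over the coins of ALG and the simulated outcomes. Hence $x_{jk}$ is a deterministic function of the input up to time $j$. As is usual in competitive analysis, we do not restrict running time.

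### 3.3 The Algorithm under Stochastic Arrivals

Here an optimal plan $x^*$ can be computed before the first arrival, and we run ROUND$(x^*)$. Neither batching nor a base algorithm is needed, because $D_t$ treats a shortfall of supply in the same way as an excess of demand.

## 4 Analysis of the Extensions

The analysis rests on two lemmas, both proved in the Appendix. The first is standard (compare [12, Lemma 4.1]).

**Lemma 4.1.** *Every instance satisfies $\mathrm{LP}(H)\ge\mathrm{OPT}(H)$. The vector $x$ in Algorithm 2 is a plan for $H$ with value $\mathrm{ALG}(H^N)/N$.*

**Lemma 4.2 (Rounding).** *Suppose the replenishments are independent, and each is either constant or supported on $[0,M]$. For every plan $x$ and all $j,k,z$, the probability that request $j$ has type $z$ and ROUND$(x)$ implements action $k$ for it is at least*
$$\big(1-602\sqrt{ML/c_{\min}}\big)\,x_{jkz}.$$

Rewards are nonnegative, and their distribution does not depend on the history. So ROUND$(x)$ earns at least the same fraction of the value of $x$.

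### 4.1 Proof of Theorem 2.1

We first bound the cost of batching, including the cost of splitting a resource into copies.

**Lemma 4.3.** *$\mathrm{OPT}(H^N)\ge\big(1-1206\sqrt L/B\big)\,N\,\mathrm{LP}(H)$.*

*Proof.* We may assume $B>1206\sqrt L$. Let $\beta=(1-1/B)^2$. Let $H'$ have the replicated requests, no batching, and cumulative supply $\beta NS_{it}$ of resource $i$ during block $t$. Its smallest initial inventory is $\beta B^2\ge B^2/4$.

Let $x^*$ be an optimal plan for $H$. Assigning $\beta x^*_{jk}$ to every replica of $j$ gives a plan for $H'$. By Lemma 4.2, some policy for $H'$ has value at least
$$\beta\big(1-1204\sqrt L/B\big)N\,\mathrm{LP}(H)\ge\big(1-1206\sqrt L/B\big)N\,\mathrm{LP}(H).$$

It remains to execute this policy in $H^N$. Let $\hat S$ be the total inventory of the copies of $i$ released by block $t$. Less than $B$ units are held back and $NS_{it}\ge B^2$, so $\hat S\ge(1-1/B)NS_{it}$. The policy's load on $i$ is therefore at most $\beta NS_{it}\le(1-1/B)\hat S$.

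The released copies thus have at least $\hat S/B$ free units in total. There are at most $\hat S/B$ of them, so one has a free unit. Choosing such a copy for each resource used gives an implementable duplicate of the policy's action, with the same reward. ∎

Now let $H\in\mathcal H(c)$. Then $B\ge\sqrt{Nc}$ and $H^N\in\mathcal H_0(\sqrt{Nc})$. By Lemmas 4.1 and 4.3, the plan in Algorithm 2 has value
$$\frac{\mathrm{ALG}(H^N)}N\ \ge\ \alpha(\sqrt{Nc})\Big(1-1206\sqrt{\frac L{Nc}}\Big)\mathrm{OPT}(H).\tag{3}$$
Lemma 4.2 with $M=1$ then gives
$$\text{ALG-R}(H)\ge\alpha(\sqrt{Nc})\big(1-1808\sqrt{L/c}\big)\,\mathrm{OPT}(H).$$
For a closed family, choose $N$ with $\alpha(\sqrt{Nc})\ge(1-1/c)\alpha^*$. ∎

**Remark.** For $N=1$, the decisions of ALG can be implemented directly, which is the algorithm of [12]. Inequality (3) shows that this unmodified algorithm already satisfies the bound of Theorem 2.1 for $N=1$.

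### 4.2 Proof of Theorem 2.2

By Lemma 4.2, ROUND$(x^*)$ has value at least $(1-602\sqrt{ML/c})\,\mathrm{LP}(H)$. Lemma 4.1 completes the proof. ∎

### 4.3 Proof of Theorem 2.3

For even $h$ and an integer $t\in[0,h/8]$, Proposition 7.3.2 of [15] states that
$$\mathbb P\big(\mathrm{Bin}(h,1/2)\ge h/2+t\big)\ge\tfrac1{15}e^{-16t^2/h}.$$
Suppose $h\ge16L$, and take $t=\lfloor\sqrt{hL}/4\rfloor\ge\sqrt{hL}/8$. The right side is then at least $1/(15ed)$. So for $d/2$ or more independent such binomials,
$$\mathbb P\big(\text{their maximum is at least }h/2+\sqrt{hL}/8\big)\ge1-e^{-1/(30e)}\ge\tfrac1{100}.\tag{4}$$

Both constructions have one objective and $d$ non-reusable resources of inventory $c$. Both start with a *first phase*: for each resource in turn, $c$ requests arrive that each consume one unit and pay 1.

**Part (a).** Let $v=10^6$ and $\psi=\sqrt{cL}$. The first phase is followed by $c$ bundle requests, each paying $vd/2$. In instance $G_1$, a bundle consumes $1/2$ of every resource. In instance $G_2$, it consumes an independent fair Bernoulli amount of every resource. There is no replenishment. Replication only replaces $c$ by $Nc$, so these instances, over all even $c$, form a closed family.

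Both instances have $\mathrm{LP}=dc(1+v)/2$. Suppose a policy keeps $c/2+y_i$ units of resource $i$ after the first phase and leaves $U$ bundles unserved. With $\bar y$ the average of the $y_i$, its *deficit* is
$$(\mathrm{LP}-\text{value})/d=\mathbb E[\bar y+vU/2].$$
In $G_2$, we draw in advance the consumption of the first bundle served, the second bundle served, and so on.

*Offline solution.* In $G_1$, OPT has deficit zero. For $G_2$, consider the policy that sets every $y_i$ to $y_0=\lceil\sqrt{c\log(vd)}\rceil$ and serves bundles whenever possible. We have $y_0\le c/2$ when $K_0$ is large.

Bundle request $c-u+1$ goes unserved only if the first $c-u$ draws of some resource sum to at least $c/2+y_0$. By Hoeffding's inequality,
$$\mathbb EU\le d\sum_{u\ge1}e^{-2(y_0+u/2)^2/c}\le\frac d{(vd)^2}\sum_{u\ge1}e^{-u^2/(2c)}\le\frac{2\sqrt c}{v^2}.$$
The deficit is therefore at most $y_0+\sqrt c/v\le5\psi$. This policy is online and has deficit $y_0$ in $G_1$, so $\alpha^*=1$.

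*Online algorithms.* The vector $y$ has the same distribution in both instances. In $G_1$ we have $U\ge2\max_i\max\{-y_i,0\}$, so the deficit is at least $\mathbb E\frac1d\sum_i|y_i|$.

Suppose this expectation is below $\psi/200$. By Markov's inequality, with probability at least $1/2$ the average of the $|y_i|$ is at most $\psi/100$. In that event, at least $d/2$ resources have $y_i\le\psi/50$.

Let $h$ be the largest even integer not exceeding $c-\psi/50$. For large $K_0$, we have $h\ge c/2\ge16L$ and $\psi\ge20$. Hence
$$h/2+\sqrt{hL}/8\ \ge\ c/2-\psi/100-1+\psi/12\ >\ c/2+\psi/50 .$$
By (4), with conditional probability at least $1/100$, one of these resources cannot support $h$ bundles in $G_2$, and then $U\ge\psi/50$. Thus $\mathbb EU\ge\psi/10^4$, and the deficit in $G_2$ is at least $50\psi-\psi/200\ge49\psi$.

In one of the two instances, the algorithm therefore falls short of OPT by at least $d\psi/200$. Since $\mathrm{OPT}\le dc(1+v)/2$, part (a) follows.

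**Part (b).** Assume first that $ML\le c/32$. Let $h=2\lfloor c/(2M)\rfloor$, so that $h\ge c/(2M)\ge16L$. The first phase is followed by $h$ requests with no reward. At each of them, every resource independently receives $M$ units with probability $1/2$. Finally, $c$ bundle requests arrive, each consuming one unit of every resource and paying $2d$.

Let $\xi_i\le c$ be the total replenishment of resource $i$. Put $\xi_{\min}=\min_i\xi_i$ and $X=\mathbb E\xi_1-\xi_{\min}$.

*Offline solution.* OPT can sell $\xi_i$ units of each resource in the first phase and still serve every bundle. Hence $d(\mathbb E\xi_1+2c)\le\mathrm{OPT}\le3dc$.

*Online algorithms.* Condition on the amounts $y_i$ left after the first phase, which are independent of $\xi$. The expected number of bundles served is at most $\mathbb E\min\{c,\min_i(y_i+\xi_i)\}$. This function of $y$ is concave and symmetric, so it does not decrease when each $y_i$ is replaced by the average $\bar y$. The expected reward divided by $d$ is thus at most
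$$c-\bar y+2\,\mathbb E\min\{c,\bar y+\xi_{\min}\}=2c+\mathbb E\xi_{\min}-\mathbb E|X-w|,$$
where $w=\bar y+\mathbb E\xi_1-c$.

The gap to OPT is therefore at least $d(\mathbb EX+\mathbb E|X-w|)$. Since $\mathbb EX\ge0$,
$$\mathbb E|X|\le|w|+\mathbb E|X-w|\le\mathbb EX+2\,\mathbb E|X-w| .$$
So the gap is at least $d\,\mathbb E|X|/2$. By (4) and the symmetry of the binomial distribution, $\mathbb E|X|\ge M\sqrt{hL}/800=\Omega(\sqrt{MLc})$. Dividing by $3dc$ gives the claim.

If $ML>c/32$, decrease $M$ or $d$ by one at a time until $ML\le c/32$. Each step shrinks $ML$ by a factor of at most 2. We end with $ML\ge c/64$, and the resulting instance has constant loss. ∎

## 5 Leveraging Deterministic Consumption

We now prove Theorem 2.4. Its hypothesis lets us write
$$A_{ijk}(l)=a_{ijk}\,\mathbb I\big(j\ge f_i(l)\big)$$
with deterministic $a_{ijk}\in[0,1]$ and $f_i(l)\le l$. Here $f_i(l)$ is the earliest request whose use of $i$ would not have ended by time $l$. Let $a_{jk}=(a_{ijk})_{i\in[n]}$.

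The only randomness in the load now comes from rounding, and correlating the decisions can nearly eliminate it. We use the following result.

**Theorem 5.1** (Kulkarni, Reis and Rothvoss [13, Theorem 1]). *There is a randomized online algorithm, independent of the horizon, with the following property. Given any fixed sequence $v_1,v_2,\ldots\in\mathbb R^n$ with $\|v_s\|_2\le1$, it chooses signs $\chi_s\in\{\pm1\}$ such that, for every $t$ and every unit vector $w$,*
$$\mathbb E\exp\Big(\big\langle w,\textstyle\sum_{s\le t}\chi_sv_s\big\rangle^2/100\Big)\le2 .$$

Aden-Ali [1] gives a linear-time algorithm with this guarantee. After multiplying all signs by one independent fair sign, we may assume $\mathbb E\chi_s=0$ for every $s$.

### 5.1 Strengthened Rounding of the LP Relaxation

**Lemma 5.2.** *Let $N$ be a power of two and let $c_{\min}\ge c$. Let $x$ be a fixed plan, revealed online, whose entries are multiples of $1/N$. There is an online procedure that implements action $k$ for request $j$ with probability at least $\big(1-O(\sqrt{d\log(2cd)}/c)\big)x_{jk}$, for all $j$ and $k$.*

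*Proof.* Let $\omega=20\sqrt{2d}$. Let $\delta$ be the smallest number of the form $2^p$, $p\in\mathbb Z$, with $\delta c\ge1+\omega\sqrt{\log(4cd)}$. We may assume $\delta<1$. Define $q$ by $2^{-q}=\delta/N$. Let $y^{(q)}_j$ be the probability vector obtained from $(1-\delta)x_j$ by adding the missing mass to $k_0$. Its entries are multiples of $2^{-q}$.

*The procedure.* For each level $\ell=q,\dots,1$, we run an independent copy of the algorithm in Theorem 5.1 over the whole horizon. When request $j$ arrives, level $\ell$ receives a probability vector $y_j^{(\ell)}$ whose entries are multiples of $2^{-\ell}$.

The number of odd multiples is even, so we can pair them by a fixed rule. For each pair $(k,k')$, we submit the vector $(a_{jk}-a_{jk'})/\sqrt{2d}$, whose norm is at most 1, and receive a sign $\chi$. We add $\chi2^{-\ell}$ to entry $k$ and subtract it from entry $k'$. The result is a probability vector $y_j^{(\ell-1)}$ whose entries are multiples of $2^{-(\ell-1)}$, and
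$$y^{(\ell-1)}_{jk}\le2\,y^{(\ell)}_{jk}\qquad\text{for all }k.\tag{5}$$
The final vector $y_j^{(0)}$ is concentrated on one action $k(j)$, which we implement if possible.

*The conditional error.* Let $\mathcal G_\ell$ be generated by all the randomness of levels $q,\dots,\ell+1$. Given $\mathcal G_\ell$, the entire input sequence of level $\ell$ is fixed, so Theorem 5.1 applies conditionally. Also $\mathbb E[y^{(\ell-1)}\mid\mathcal G_\ell]=y^{(\ell)}$, and therefore $\mathbb P(k(t)=k\mid\mathcal G_\ell)=y^{(\ell)}_{tk}$.

Fix a time $t$, an action $k$ with $y^{(q)}_{tk}>0$, and a resource $i$. Define
$$X_\ell=\sum_{f_i(t)\le j<t}\ \sum_{k'}a_{ijk'}\big(y^{(\ell-1)}_{jk'}-y^{(\ell)}_{jk'}\big),\qquad F_\ell=\exp\big((2^\ell X_\ell/\omega)^2\big).$$
The quantity $2^\ell X_\ell/\sqrt{2d}$ is the difference of the $i$th coordinates of two prefix sums of level $\ell$. Theorem 5.1 and convexity give $\mathbb E[F_\ell\mid\mathcal G_\ell]\le2$. Since $F_\ell$ is $\mathcal G_{\ell-1}$-measurable, (5) yields
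$$\mathbb E\big[F_\ell\,\mathbb I(k(t)=k)\big]=\mathbb E\big[F_\ell\,y^{(\ell-1)}_{tk}\big]\le2\,\mathbb E\big[F_\ell\,y^{(\ell)}_{tk}\big]\le4\,y^{(q)}_{tk}.$$
Let $X=\sum_\ell X_\ell$. By convexity, $e^{X^2/\omega^2}\le2^{-q}+\sum_\ell2^{-\ell}F_\ell$. Consequently,
$$\mathbb E\big[e^{X^2/\omega^2}\mid k(t)=k\big]\le4 .$$

*Implementability.* The load of earlier requests on resource $i$ at time $t$ is at most $(1-\delta)S_{it}+X$. So $i$ lacks a free unit only if $X>\delta c-1\ge\omega\sqrt{\log(4cd)}$. Given $k(t)=k$, this has probability at most $1/(cd)$.

By a union bound over the resources used by $k$, the action is implemented with probability at least $(1-1/c)(1-\delta)x_{tk}$. ∎

### 5.2 Proof of Theorem 2.4

Choose a power of two $N\ge c$ with $\alpha(\sqrt{Nc})\ge(1-1/c)\alpha^*$. Simulate ALG once on $H^N$, and let $\hat x$ be the fractions defined in Algorithm 2. Because consumption is deterministic, $\hat x$ satisfies (1) in every run, and its entries are multiples of $1/N$.

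The simulation does not depend on the rounding. We may therefore condition on it and round $\hat x$ by Lemma 5.2. Taking expectations for each objective, we retain a fraction $1-O(\sqrt{d\log(2cd)}/c)$ of the value of $\mathbb E\hat x$. By (3), that value is at least $\alpha^*(1-O(\sqrt L/c))\,\mathrm{OPT}(H)$. This proves the guarantee.

For the last assertion, consider all instances with one non-reusable resource, no replenishment, and deterministic requests whose reward equals their size. This family is closed. Greedy either serves every request or earns more than $c_1-1$, so $\alpha^*=1$.

Now take inventory $c$ and one request of size $1/2$, followed by either $c-1$ or $c$ unit requests. Suppose an algorithm accepts the first request with probability $p$. It loses at least $(1-p)/2$ on the shorter sequence and at least $p/2$ on the longer one. One of these is at least $1/4$, and $\mathrm{OPT}\le c$. ∎

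## 6 Conclusion and Open Problems

For closed adversarial families, the worst-case loss relative to the limiting ratio is $\Theta(\sqrt{\log(ed)/c})$. The hard family in Theorem 2.3(a) has no replenishment, so in this worst-case sense replenishment costs no more than finite inventory already does. Under stochastic arrivals it has a cost of its own, and the optimal loss is $\Theta(\min\{1,\sqrt{M\log(ed)/c}\})$.

Several questions remain. For deterministic consumption, our upper and lower bounds differ by a factor $O(\sqrt{d\log(2cd)})$. Our constants are large and have not been optimized, and we make no efficiency claim for the exact expectations in Algorithm 2. Finally, our analysis assumes an input fixed in advance. It would be interesting to know whether the rate in Theorem 2.4 can be reached against the adaptive adversary allowed in [9].

## Appendix: Analysis of the Expected LP and Its Rounding

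### A.1 Proof of Lemma 4.1

Let $x_{jkz}$ be the probability that request $j$ has type $z$ and OPT selects $k$. On every sample path, the load on resource $i$ after the decision at time $l$ is at most $S_{il}$. An action is selected before its outcome is drawn, so taking expectations gives (1). For the same reason, $x$ has value $\mathrm{OPT}(H)$.

Now consider ALG on $H^N$. It uses only released copies, so its total load on the copies of $i$ at the end of block $l$ is at most $NS_{il}$. The expectation of this load is $N\sum_{j\le l}\sum_ka_{ijk}(l)x_{jk}$, which gives (1). Its expected reward in objective $o$ is $N\sum_{j,k}r_{ojk}x_{jk}$, which gives the stated value. ∎

### A.2 Proof of Lemma 4.2

Fix a resource and use the notation of Section 3.1. Let $V_j\in\{0,1\}$ indicate that it issues a veto at time $j$.

Given the proposal, a recorded outcome has the same distribution whether it is real or simulated. Hence the whole profile $Y_j(\cdot)$ is independent of the replenishments, the earlier profiles and $V_1,\dots,V_j$, taken jointly. In particular, the profiles and replenishments are mutually independent.

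**Lemma A.1.** *For $r\le s$ and $0\le\theta\le1$,*
$$\mathbb E\,e^{\theta(D_s-D_r)}\le e^{\theta^2\rho(r,s)}.\tag{6}$$
*Moreover, $\mathbb Eg_s^2\le1/(d^2\kappa)$.*

*Proof.* Let $|X|\le1$. The inequality $e^y\le1+y+y^2$ on $[-1,1]$ gives $\mathbb Ee^{\theta(X-\mathbb EX)}\le e^{\theta^2\mathbb E|X|}$.

The increment $D_s-D_r$ is the centered sum of the independent variables $Y_j(s)-Y_j(r)$, over all $j$, and $-\zeta_i(u)/M$, over $r<u\le s$. Constant replenishments vanish on centering. Every other variable lies in $[-1,1]$ and has a fixed sign, so $\mathbb E|X|=|\mathbb EX|$. These absolute means sum to at most $\rho(r,s)$, which proves (6).

Taking $\theta=2/\sigma(r,s)\le1$ gives $\mathbb EW_{rs}^2\le e^{4L}$. Since $\Lambda_s\le C_s$, Minkowski's inequality applied to (2) yields
$$(\mathbb Eg_s^2)^{1/2}\le\frac{2e^{-L}}{\sqrt\kappa}\le\frac1{d\sqrt\kappa}.\qquad∎$$

Vetoes are thus rare. The next lemma shows that they nevertheless suffice.

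**Lemma A.2.** *For every time $T$,*
$$\mathbb P\Big(\bar S_T-\sum_{j<T}(1-V_j)Y_j(T)<1\Big)\le\frac1{d\sqrt\kappa}.$$

*Proof.* Write $C=C_T$, $\Lambda=\Lambda_T$ and $\Delta=C-\Lambda$. Since $\epsilon<1$, we have $C\ge\kappa\ge600^2L$. Therefore
$$\Delta\ge\epsilon C\ge600\sqrt{LC}\ge4L.\tag{7}$$
Define
$$\Gamma=\sum_{s<T}\mu_T(s)\,g_s,\qquad\Gamma'=\sum_{s<T}\mu_T(s)\min\{1,g_s\},\qquad Q=\sum_{s<T}V_sY_s(T).$$
Here $Q$ is the vetoed load still on the ledger at time $T$. The quantity in the lemma equals $\Delta-D_T+Q$. We bound $D_T$ in terms of $\Gamma$, and then $\Gamma$ in terms of $Q$.

**Step 1: A backward clock.** Divide $(0,\Lambda]$ into consecutive intervals of lengths $\mu_T(T-1),\mu_T(T-2),\dots,\mu_T(1)$. Set $\tau(u)=s$ on the interval belonging to request $s$, and $\tau(u)=0$ for $u>\Lambda$. The function $\tau$ is deterministic and nonincreasing. We claim that
$$\rho(\tau(u),T)\le2u+2\Delta\qquad\text{for all }u>0.\tag{8}$$

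If $\tau(u)=0$, then $\rho(0,T)\le\Lambda+C=2\Lambda+\Delta\le2u+\Delta$.

If $\tau(u)=s\ge1$, let $w=\sum_{s\le j<T}\mu_T(j)$. Then $w\le u+1$ because $\mu_T(s)\le1$. Consumption is nonincreasing, so $\mu_s(j)\ge\mu_T(j)$ for $j<s$. Using $\Lambda_s\le C_s$, we obtain
$$\rho(s,T)=\big(\Lambda_s-(\Lambda-w)\big)+w+(C-C_s)\le2w+\Delta .$$
This proves (8), because $\Delta\ge2$.

**Step 2: Chaining.** For $h\ge0$, let $u_h$ be independent and uniform on $(2^{-h}C,\,2^{1-h}C]$, and set $\tau_h=\tau(u_h)$. Then $0=\tau_0\le\tau_1\le\dots<T$. For $s\ge1$, the probability that $\tau_h=s$ is at most $2^h\mu_T(s)/C$. We write $\langle\cdot\rangle$ for the average over the $u_h$ alone, with the execution of the algorithm held fixed.

Let $h^*$ be the least $h\ge0$ with $2^{-h}C\le\Delta$. For $1\le h\le h^*$, we have $\Delta<2^{1-h}C$. By (7), (8) and the triangle inequality,
$$\rho(\tau_{h-1},\tau_h)+4L\le12\cdot2^{-h}C+5\Delta\le22\cdot2^{-h}C .$$
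Hence $\sigma(\tau_{h-1},\tau_h)\le\sigma_h:=5\cdot2^{-h/2}\sqrt{C/L}$.

We now separate the cases $\tau_{h-1}=\tau_h$, $\ 0=\tau_{h-1}<\tau_h$ and $1\le\tau_{h-1}<\tau_h$. This gives
$$\langle W_{\tau_{h-1}\tau_h}\rangle\le1+\sum_{1\le s<T}\frac{2^h\mu_T(s)}C\Big(W_{0s}+\sum_{1\le r<s}\frac{2^h\mu_T(r)}CW_{rs}\Big)\le1+\frac{4^he^{3L}\,\Gamma}{\sqrt C}.$$
The last inequality follows from (2), since $\mu_T(r)\le\mu_s(r)$ for $r<s<T$ and $\kappa\le C_s\le C$.

Next, $D_s-D_r\le\sigma(r,s)\log(1+W_{rs})$. Jensen's inequality therefore gives
$$\langle D_{\tau_h}-D_{\tau_{h-1}}\rangle\le\sigma_h\log\big(2+4^he^{3L}\Gamma/\sqrt C\big)\le\sigma_h\Big(h\log4+3L+\log\big(1+\Gamma/\sqrt C\big)\Big).$$
We sum over $1\le h\le h^*$, using $\sum_{h\ge1}2^{-h/2}<2.42$, $\ \sum_{h\ge1}h2^{-h/2}<8.25$ and $L\ge1$. Since $D_0=0$,
$$\langle D_{\tau_{h^*}}\rangle\le94\sqrt{LC}+13\sqrt C\,\log\big(1+\Gamma/\sqrt C\big).$$
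For $y\ge0$ we have $\log(1+y)\le4+y/52$. Together with (7), this shows that in every execution
$$\langle D_{\tau_{h^*}}\rangle\le146\sqrt{LC}+\Gamma/4\le\Delta/4+\Gamma/4.\tag{9}$$

**Step 3: Three unlikely events.** First, (8) gives $\rho(\tau_{h^*},T)\le6\Delta$. By Jensen's inequality and (6),
$$\mathbb E\exp\big(\theta(D_T-\langle D_{\tau_{h^*}}\rangle)\big)\le e^{6\theta^2\Delta}.$$
Taking $\theta=1/48$, we obtain
$$\mathbb P\big(D_T-\langle D_{\tau_{h^*}}\rangle>\Delta/4\big)\le e^{-\Delta/384}.\tag{10}$$

Second, $0\le g_s-\min\{1,g_s\}\le g_s^2$. Lemma A.1 and Markov's inequality give
$$\mathbb P(\Gamma-\Gamma'>\Delta/2)\le\frac{2\Lambda}{d^2\kappa\Delta}\le\frac2{d^2\kappa\epsilon}\le\frac1{300\,d\sqrt\kappa}.\tag{11}$$

Third, let $\mathcal F_s$ be generated by all replenishments and by the pairs $(Y_j(\cdot),V_j)$ with $j\le s$. The rate $g_s$ is $\mathcal F_{s-1}$-measurable. Since $e^{-y}\le1-y/2$ on $[0,1]$,
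$$\mathbb E\big[e^{-V_sY_s(T)}\mid\mathcal F_{s-1}\big]\le\exp\big(-\tfrac12\,\mu_T(s)\min\{1,g_s\}\big).$$
Iterating gives $\mathbb Ee^{\Gamma'/2-Q}\le1$, and so
$$\mathbb P(\Gamma'/2-Q>\Delta/8)\le e^{-\Delta/8}.\tag{12}$$

**Step 4: Conclusion.** Outside the events in (10)–(12), inequality (9) gives
$$D_T\le\frac\Delta2+\frac\Gamma4\le\frac{5\Delta}8+\frac{\Gamma'}4\le\frac{3\Delta}4+Q .$$
Thus $\Delta-D_T+Q\ge\Delta/4\ge1$.

By (7), $\Delta/384\ge\frac32\sqrt{L\kappa}\ge\sqrt\kappa+L$. The three events therefore have total probability at most
$$2e^{-L-\sqrt\kappa}+\frac1{300\,d\sqrt\kappa}\le\Big(\frac2e+\frac1{300}\Big)\frac1{d\sqrt\kappa}\le\frac1{d\sqrt\kappa}.\qquad∎$$

*Proof of Lemma 4.2.* Call a resource *ready* at time $T$ if it issues no veto at $T$ and the event in Lemma A.2 does not occur. By Lemmas A.1 and A.2, a given resource fails to be ready with probability at most $2/(d\sqrt\kappa)$.

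A resource is never consumed by a request at which it issued a veto. Its actual load before the decision at time $T$ is therefore at most $M\sum_{j<T}(1-V_j)Y_j(T)$. So a ready resource has at least $M\ge1$ free units, and a proposal is implemented whenever all the resources it uses are ready.

The set of ready resources at time $T$ is independent of the type of request $T$ and of its proposal. Type $z$ and proposal $k$ occur together with probability at least $(1-\epsilon)x_{Tkz}$. By a union bound over the at most $d$ resources used, the required probability is at least
$$(1-\epsilon)\Big(1-\frac2{\sqrt\kappa}\Big)x_{Tkz}\ge\Big(1-602\sqrt{L/\kappa}\Big)x_{Tkz}.\qquad∎$$
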